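\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[cm,headings]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\al{\alpha}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\mc{\mathcal}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{On solution funnels in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Being a cross-section of the solution funnel of a continuous differential equation is not a topological property:
we construct two homeomorphic one-dimensional continua in $\R^3$ exactly one of which is a funnel section.
This answers a question of Pugh and Wu.
In contrast, a one-dimensional continuum in $\R^n$, $n\ge4$, is a funnel section if and only if it is a continuous image of an $R_\delta$-set.
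For compact right-hand sides in any infinite-dimensional Banach space this description holds for all sets, and Aronszajn's theorem has an exact converse.
\end{abstract}
\maketitle

Our subject goes back to three classical results, which we recall in a single statement.
A \emph{field} on a real Banach space $X$ is a continuous mapping $f\colon[0,1]\times X\to X$ with relatively compact range.
(For $X=\R^n$ this just means continuous and bounded.)
Let $S(f)\subset C([0,1],X)$ be the set of solutions of
\begin{equation}\label{e:ode}
x'=f(t,x),\qquad x(0)=0.
\end{equation}
A set of the form $\{x(1);\;x\in S(f)\}$, where $f$ is a field, is called a \emph{funnel section} in $X$.
An \emph{$R_\delta$-set} is a space homeomorphic to the intersection of a decreasing sequence of compact metric absolute retracts.

\begin{theorem}[Peano, Kneser, Aronszajn]\label{t:classical}
For every field $f$ the set $S(f)$ is an $R_\delta$-set.
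In particular, every funnel section is non-empty, compact and connected.
\end{theorem}

See \cite{Kn}, \cite{A}, \cite{BG}, and the survey \cite{Gr}.
In infinite dimensions the assumption on the range of $f$ is essential.
Without it the problem \eqref{e:ode} may have no solution (Dieudonn\'e \cite{D}, Godunov \cite{Go}).
H\'ajek and Johanis \cite{HJ} even constructed equations with no local solution at all in every space with an infinite-dimensional separable quotient.
For such general right-hand sides the possible cross-sections are understood in the separable case:
after work of Garay \cite{Ga}, H\'ajek and Vivi \cite{HV} showed that in a separable infinite-dimensional space they are exactly the analytic sets.
This leaves the problem of describing the cross-sections in the setting where Peano's theorem is true.

\smallskip
In $\R^n$ this is the funnel problem, studied by Pugh in \cite{P1}, \cite{P2}.
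He proved that a continuum whose complement is diffeomorphic to $\R^n\setminus\{0\}$ is a funnel section,
while a spiral together with its limit circle is not one in any dimension.
Rogers \cite{Ro} found restrictions coming from shape theory.
These obstructions, like the one in Theorem~\ref{t:classical}, concern the continuum as a topological space, whereas the constructions use its position in $\R^n$.
Pugh and Wu \cite{PW} record the resulting open question:
\emph{is being a funnel section a topological property, or does it depend on the embedding?}

\smallskip
Our main result, Theorem~\ref{t:main}, is that it does depend on the embedding.
We exhibit a one-dimensional continuum in $\R^3$ that is not a funnel section,
although it is homeomorphic to a funnel section in $\R^3$ and becomes one when $\R^3$ is included in $\R^4$.
The obstruction is a linking number.

\smallskip
Three positive results show that the example is as small as its mechanism allows, and that the obstruction disappears when there is more room.
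In every infinite-dimensional Banach space Theorem~\ref{t:classical} has an exact converse (Theorem~\ref{t:banach}).
In $\R^n$, $n\ge4$, the one-dimensional funnel sections are exactly the one-dimensional continuous images of $R_\delta$-sets (Theorem~\ref{t:high}).
Finally, locally connected continua are funnel sections even in $\R^3$, however wildly they are embedded (Theorem~\ref{t:peano}).
We do not obtain a description of all funnel sections in $\R^n$, $n\ge3$.
For background on continua, dimension and polyhedra see \cite{Ku}, \cite{N}, \cite{E} and \cite{RS}.

\bigskip
Two facts will be used several times.
\begin{enumerate}[(F1)]
\item If $A$ is a funnel section and $f$ is a field, then the set of values $x(1)$ of all solutions of $x'=f(t,x)$ with $x(0)\in A$ is a funnel section.
Indeed, after a change of time both fields involved vanish for $t=0$ and $t=1$, and they can be run one after the other.
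\item If $B_k\subset\R^n$ are smoothly embedded closed balls with $B_{k+1}\subset\Int B_k$, then $\bigcap B_k$ is a funnel section.
By the disc theorem the shells between the balls are diffeomorphic to $S^{n-1}\times[0,1]$, so this is a case of Pugh's theorem quoted above.
\end{enumerate}

We begin in infinite dimensions. The first lemma provides coordinates that are hardly affected by a given compact set.

\begin{lemma}\label{l:biorth}
Let $L$ be a non-empty compact absolutely convex subset of an infinite-dimensional Banach space $X$.
Then there is a biorthogonal system $\{e_{k,i};e^*_{k,i}\}_{k,i\in\N}$ in $X$ such that $\norm{e_{k,i}}\le4^{-k}2^{-i}$ and $|e^*_{k,i}|\le1/k$ on $L$.
\end{lemma}
\begin{proof}
Enumerate the pairs $(k,i)$ and proceed by induction.
Let $E$ be the span of the vectors already chosen and let $Y$ be the common kernel of the functionals already chosen.
The set $kL+E$ is closed and absolutely convex, and its bounded subsets are relatively compact.
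Since $Y$ is infinite-dimensional, there is $e_{k,i}\in Y\setminus(kL+E)$ of norm at most $4^{-k}2^{-i}$.
The separation theorem gives $e^*_{k,i}$ with $e^*_{k,i}(e_{k,i})=1$ and $|e^*_{k,i}|\le1$ on $kL+E$.
In particular, $e^*_{k,i}$ vanishes on $E$.
\end{proof}

\begin{theorem}\label{t:banach}
Let $X$ be an infinite-dimensional Banach space, $C$ an $R_\delta$-set, and $h\colon C\to X$ a continuous mapping.
Then there are a field $f$ and a homeomorphism $c\mapsto x_c$ of $C$ onto $S(f)$ such that $x_c(1)=h(c)$ for all $c\in C$.
Consequently, a subset of $X$ is a funnel section if and only if it is a continuous image of an $R_\delta$-set.
\end{theorem}
\begin{proof}
We work on the time interval $[0,3]$, which can be rescaled afterwards.
A solution will first write infinitely many copies of a point $c\in C$ into the coordinates, then move by $h(c)$, and then erase the copies.

Write $C=\bigcap A_k$, where $\{A_k\}$ is a decreasing sequence of compact absolute retracts in $\Omega=[0,1]^\N$, and choose retractions $r_k\colon\Omega\to A_k$.
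Apply Lemma~\ref{l:biorth} to the closed absolutely convex hull $L$ of $h(C)$.
Define $J_k\colon\Omega\to X$ by $J_kq=\sum_i q(i)e_{k,i}$.
Let $P_k\colon X\to\Omega$ have as its $i$th coordinate the functional $e^*_{k,i}$ truncated to $[0,1]$.
These mappings are continuous and $\norm{J_kq}\le4^{-k}$.

For $m\in\N$ consider the compact set
\[Z_m=\Bigl\{y-J_mq+\sum_{k\ge m}J_kc;\;y\in L,\ q\in\Omega,\ c\in C\Bigr\}.\]
A point $x\in Z_m$ determines its $c$, because $c(i)=\lim_k e^*_{k,i}(x)$.
The resulting mapping $\pi_m\colon Z_m\to C$ is continuous, as $Z_m$ is a quotient of the compact space $L\times\Omega\times C$.
By Dugundji's theorem we extend $\pi_m$ to a continuous $\Pi_m\colon X\to\Omega$, and $h\circ\pi_1$ to a continuous $H\colon X\to L$.

Choose continuous functions $\vp_k\colon\R\to[0,2^{k+1}]$ supported in $[2^{-k},2^{1-k}]$ with $\int\vp_k=1$, and put
\[f(t,x)=\sum_{k=1}^\infty\vp_k(t)J_kr_kP_{k+1}x+\vp_1(t-1)H(x)-\sum_{m=1}^\infty\vp_m(3-t)J_m\Pi_mx.\]
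Each term has relatively compact range and both series converge uniformly, so $f$ is a field.

Let $x$ be a solution with $x(0)=0$.
On $[2^{1-k},1]$ the mapping $t\mapsto P_kx(t)$ has a constant value $q_k$, and integration over the support of $\vp_k$ gives $q_k=r_k(q_{k+1})$.
Thus $q_{k+1}\in A_{k+1}\subset A_k$, whence $q_k=q_{k+1}$.
So all the $q_k$ are equal to one point $c\in C$, and $x(1)=\sum_kJ_kc$.

For $t\in[1,2]$ we have $x(t)\in x(1)+L\subset Z_1$, and so $H(x(t))=h(c)$.
Hence $x(2)=h(c)+\sum_kJ_kc$.
Suppose that $x(3-2^{1-m})=h(c)+\sum_{k\ge m}J_kc$.
Up to the time $3-2^{-m}$ the solution differs from this point by an element of $-J_m\Omega$.
Therefore $\Pi_mx(t)=c$ on this interval, and $x(3-2^{-m})=h(c)+\sum_{k>m}J_kc$.
It follows that $x=x_c$, where
\[x_c(t)=\sum_{k=1}^\infty\Bigl(\int_0^t\bigl(\vp_k(s)-\vp_k(3-s)\bigr)\,\mathrm ds\Bigr)J_kc+\Bigl(\int_0^t\vp_1(s-1)\,\mathrm ds\Bigr)h(c).\]
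Conversely, the same evaluations of $P_{k+1}$, $H$ and $\Pi_m$ show that $x_c$ is a solution for each $c\in C$.
The mapping $c\mapsto x_c$ is continuous and one-to-one, and $x_c(3)=h(c)$.
The last assertion now follows from Theorem~\ref{t:classical}.
\end{proof}

In finite dimensions the spare coordinates are replaced by general position.
The next lemma is a version of the standard unknotting and engulfing arguments (cf.\ \cite{RS}), with a bound on the speed.

\begin{lemma}\label{l:gp}
Let $P$ be a compact polyhedron with $\dim P\le d$, let $n\ge2d+2$, and let $W\subset\R^n$ be open.
Let $a,b\colon P\to W$ be piecewise linear embeddings that are homotopic in $W$, and let $O\supset a(P)$ be open.
Then there is a smooth field $v$ with compact support in $(0,1)\times W$ whose time-one mapping $\gamma$ satisfies $\gamma(O)\supset b(P)$.
If $W=\R^n$ and $\sup\abs{a-b}<\ve$, then we may moreover have $\sup\abs v<\ve$.
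\end{lemma}
\begin{proof}
Triangulate $P$ so that $a$ and $b$ lie in the finite-dimensional space $V$ of mappings that are affine on each simplex.
If the triangulation is fine enough, then $a$ and $b$ are joined by a path in $V$ consisting of mappings into $W$.
If an element of $V$ is not injective, then it sends some set of at most $2d+2$ vertices to affinely dependent points.
This condition defines an algebraic subset of $V$ of codimension at least $n-2d\ge2$.
So we may take the path $\{a_t\}$ to be polygonal and to consist of embeddings.
Under the additional assumption we take two segments meeting at a generic point near $(a+b)/2$, and then $\abs{\partial_ta_t}<\ve$.

Each $a_t$ is bi-Lipschitz, and by compactness the constants are uniform in $t$.
Hence on each linear piece of the path the mapping $(t,a_t(p))\mapsto\partial_ta_t(p)$ is Lipschitz.
Extend it to a Lipschitz mapping with the same supremum norm, vanishing for $x$ outside a compact subset of $W$.
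The flow obtained in this way carries $a(P)$ onto $b(P)$.
Now approximate the right-hand side in $L_1([0,1],C_0(W,\R^n))$ by smooth fields $v$ with compact support in $(0,1)\times W$, without increasing the supremum norm.
By Gronwall's inequality the inverses of the time-one mappings converge uniformly, so eventually $\gamma^{-1}(b(P))\subset O$.
\end{proof}

\begin{theorem}\label{t:high}
Let $K\subset\R^n$.
\begin{enumerate}[(a)]
\item If $K$ is a continuous image of an $R_\delta$-set of dimension at most $d$ and $n\ge2d+2$, then $K$ is a funnel section.
\item If $K$ is a one-dimensional continuum and $n\ge4$, then $K$ is a funnel section if and only if it is a continuous image of an $R_\delta$-set.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): Let $K=h(C)$.
A continuous mapping of an $R_\delta$-set into a polyhedron extends to one of the defining absolute retracts, so it is null-homotopic.
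We use only that $C$ is a continuum, that $\dim C\le d$, and that its mappings into polyhedra of dimension at most $d$ are null-homotopic.

By Freudenthal's theorem (see \cite[Section~1.13]{E}), $C$ is the inverse limit of polyhedra $P_k$ of dimension at most $d$,
with bonding mappings $b_k\colon P_{k+1}\to P_k$ and surjective projections $p_k\colon C\to P_k$.
Since $p_k$ is null-homotopic, so is the bonding mapping $P_l\to P_k$ for large $l$.
Also, $h$ is a uniform limit of mappings that factor through the projections.
Passing to a subsequence we may therefore assume that all $b_k$ are null-homotopic,
and that there are piecewise linear embeddings $a_k\colon P_k\to\R^n$ with $\sup\abs{a_k\circ p_k-h}<4^{-k}$.

Let $U_k$ be the open $4^{-k}$-neighbourhood of $K$ and put $W_1=U_1$.
Suppose that an open set $W_k$ with $a_k(P_k)\subset W_k\subset U_k$ is given.
Choose a piecewise linear embedding $a$ of $P_{k+1}$ so close to $a_k\circ b_k$ that it is null-homotopic in $W_k$ and $\sup\abs{a-a_{k+1}}<2\cdot4^{-k}$.
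Then $a$ is homotopic in $W_k$ to an embedding into a small round ball.
By Lemma~\ref{l:gp} there is a smoothly embedded closed ball $B_k\subset W_k$ with $a(P_{k+1})\subset\Int B_k$.
A second application of the lemma gives a smooth field $v_k$ with $\sup\abs{v_k}<2\cdot4^{-k}$
whose time-one mapping $\gamma_k$ satisfies $\gamma_k(\Int B_k)\supset a_{k+1}(P_{k+1})$.
Put $W_{k+1}=\gamma_k(\Int B_k)\cap U_{k+1}$.
Note that $B_k\to K$ in the Hausdorff metric.

Let $g_1$ be the identity and $g_{k+1}=\gamma_k\circ g_k$.
Then $g_{k+1}^{-1}(B_{k+1})\subset\Int g_k^{-1}(B_k)$, so $A=\bigcap g_k^{-1}(B_k)$ is a funnel section by (F2).
Run the fields $v_k$ consecutively, the $k$th one in time $2^{-k}$.
The speeds tend to zero, so we obtain a field that is smooth for $t<1$ and vanishes for $t=1$.
Its solutions are unique forwards in time, and its time-one mapping $g$ is the uniform limit of $\{g_k\}$.
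Hence $g(A)=\lim B_k=K$, and (F1) applies.

(b): Necessity is contained in Theorem~\ref{t:classical}.
Conversely, let $K=h(C)$ with $C$ an $R_\delta$-set, and let $C\to C'\to K$ be the monotone-light factorisation of $h$.
Light mappings of compacta do not lower dimension, so $\dim C'\le1$.
Let $u$ be a continuous mapping of $C'$ into a connected graph.
Its composition with $C\to C'$ lifts to the universal cover of the graph.
The lift is constant on the fibres of $C\to C'$, since they are connected.
Thus $u$ itself lifts to a tree and is null-homotopic.
So the proof of (a) applies to $C'$ with $d=1$.
\end{proof}

Taking $C=[0,1]$ we get all locally connected continua in $\R^n$, $n\ge4$.
The following argument needs no general position, and so it covers $\R^3$ as well.

\begin{theorem}\label{t:peano}
Every locally connected continuum $K\subset\R^n$ is a funnel section.
\end{theorem}
\begin{proof}
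Let $B$ be an open round ball of radius $r$, say centred at $0$.
Let $D\subset B$ be compact, $I$ a compact interval, and $\lambda\in(0,1)$.
Take a smooth $\chi\colon\R^n\to[0,1]$ supported in $B$ and equal to $1$ on $D$.
Take also a smooth $\mu\colon I\to[\lambda,1]$ with $\abs{\mu'}\le4/\abs I$ that equals $1$ near the ends of $I$ and $\lambda$ on its middle third.
We call the field $\mu'(t)\chi(x/\mu(t))\,x/\mu(t)$ a \emph{pinch}.
It is supported in $I\times B$ and its norm is at most $4r/\abs I$, whatever $\lambda$ is.
Its flow at time $t$ depends only on $\mu(t)$ and multiplies the points of $D$ by $\mu(t)$.
In particular, the flow over the whole of $I$ is the identity.

By the Hahn--Mazurkiewicz theorem $K=\gamma([0,1])$ for a path $\gamma$.
We may assume that $\gamma(0)=0$ and that $K$ lies in the open unit ball $B_{[0,1]}$.
Put $\mc J_0=\{[0,1]\}$.
Choose successively finer partitions $\mc J_k$ of $[0,1]$ into finitely many closed intervals,
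and open round balls $B_J\supset\gamma(J)$, $J\in\mc J_k$, of radius at most $2^{-k}$.
We require that $\overline{B_{J'}}\subset B_J$ whenever $J'\in\mc J_{k+1}$ is a child of $J\in\mc J_k$, i.e.\ $J'\subset J$.

We construct smooth fields $f_k$ with flows $\psi_k(t)$ starting at time $0$, and for $J\in\mc J_k$ homotheties $H_J$ and disjoint compact intervals $I_J$, ordered as the $J$'s are.
They will have the following properties:
\begin{enumerate}[(i)]
\item $\psi_k(1)$ is the identity;
\item if $t\in I_J$, then $f_k(t,\cdot)=0$ and $\psi_k(t)=H_J$ on $B_J$;
\item the radius of $H_J(B_J)$ is at most $2^{-k}\abs{I_J}$.
\end{enumerate}
Start with $f_0=0$, the identity, and the interval $[0,1]$.
Given the $k$th stage, place the intervals $I_{J'}$ of the children of $J$ in the middle third of $I_J$.
For each $J$ add to $f_k$ a pinch supported in $I_J\times H_J(B_J)$, with $D$ the union of the sets $H_J(\overline{B_{J'}})$.
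Choose $\lambda$ so small that (iii) holds for the children.
This defines $f_{k+1}$ and the homotheties $H_{J'}$.
As $\abs{f_{k+1}-f_k}\le4\cdot2^{-k}$, the fields converge uniformly to a field $f$,
and $f=f_k$ outside $\bigcup_{J\in\mc J_k}I_J\times H_J(B_J)$.

Let $x\in S(f)$.
The curve $\psi_k(t)^{-1}x(t)$ starts in $\bigcup_{J\in\mc J_k}\overline{B_J}$ and is locally constant outside this set, so it never leaves it.
By (i) the point $x(1)$ lies in this set for every $k$, and thus $x(1)\in K$.

Conversely, fix $s\in[0,1]$.
Let $\xi_k$ be the continuous curve that is locally constant outside the intervals $I_J$, $J=[a,b]\in\mc J_k$,
and moves affinely from $\gamma(\min\{a,s\})$ to $\gamma(\min\{b,s\})$ during $I_J$.
Then $x_k(t)=\psi_k(t)\xi_k(t)$ leads from $0$ to $\gamma(s)$.
By (ii) and (iii), $\abs{x_k'-f(t,x_k)}\le10\cdot2^{-k}$ except at finitely many points.
By the Arzel\`a--Ascoli theorem a subsequence converges to a solution ending at $\gamma(s)$.
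\end{proof}

\bigskip
We turn to the obstruction.
The idea is to restart the funnel at the last moment at which a single point can still reach the whole section.
Shortly afterwards the new funnel lies in a small ball, and each of its points reaches only a proper part of the section.

\begin{lemma}\label{l:last}
Let $K\subset\R^n$ be a funnel section with more than one point and let $U\supset K$ be open.
Then there are a closed ball $B$, a continuum $A\subset\Int B$, a number $\ve>0$, continua $\Phi(x)\subset K$ for $x\in A$,
and continuous injections $\vp_m\colon B\to U$, $m\in\N$, with the following properties:
\begin{enumerate}[(i)]
\item $\bigcup_{x\in A}\Phi(x)=K$, and no $\Phi(x)$ is $\ve$-dense in $K$.
\item For each $x\in A$ and each open $O\supset\Phi(x)$ there is a ball about $x$ that $\vp_m$ maps into $O$ for all large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a field with funnel section $K$.
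Denote by $\Phi_t(x)$ the set of values at time $1$ of the solutions passing through $(t,x)$.
These sets are continua by Theorem~\ref{t:classical}, and the relation $y\in\Phi_t(x)$ is closed in $(t,x,y)$ by the Arzel\`a--Ascoli theorem.

On the compact set $\{(t,x(t));\;t\in[0,1],\ x\in S(f)\}$ we have $\Phi_t(x)\subset K$.
Equality holds on a closed subset containing $(0,0)$.
Choose a point $(t_0,x_0)$ of this subset with the largest $t_0$.
As $K$ is not a point, $t_0<1$.
There is a closed ball $B$ about $x_0$ such that $\Phi_t(x)\subset U$ for all $x\in B$ and all $t$ near $t_0$.
Fix such a $t\in(t_0,1)$, so close to $t_0$ that the set $A$ of values at time $t$ of the solutions through $(t_0,x_0)$ lies in $\Int B$.
Put $\Phi=\Phi_t$.

The set $A$ is a continuum, $\bigcup_{x\in A}\Phi(x)=K$, and $\Phi(x)\neq K$ for $x\in A$ by the choice of $t_0$.
If $\Phi(x_j)$ were $\frac1j$-dense in $K$ for some $x_j\in A$, $j\in\N$, then a cluster point $x$ of $\{x_j\}$ would satisfy $\Phi(x)=K$.
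This proves (i).

Let $f_m$ be uniformly bounded smooth fields converging to $f$ locally uniformly, and let $\vp_m$ be the flow of $f_m$ from time $t$ to time $1$.
If $x_j\to x$ and $m_j\to\infty$, then the sequence $\{\vp_{m_j}(x_j)\}$ is bounded and its cluster points lie in $\Phi_t(x)$, again by the Arzel\`a--Ascoli theorem.
This gives (ii).
It also shows that $\vp_m(B)\subset U$ for all but finitely many $m$, which we discard.
\end{proof}

Our example is made from Knaster's buckethandle continuum.
Let $M$ be the ternary Cantor set and use coordinates $(s,z)$ in the plane.
Let $C$ be the union of
\begin{itemize}
\item the set $[-1,2]\times M$,
\item the right semicircles joining $(2,z)$ to $(2,1-z)$ for $z\in M$,
\item the left semicircles joining $(-1,z)$ to $(-1,5\cdot3^{-j}-z)$ for $z\in M\cap[2\cdot3^{-j},3^{1-j}]$, $j\in\N$.
\end{itemize}
We need the following classical properties (see \cite[\S48]{Ku}, \cite{N}).
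\begin{enumerate}[(K1)]
\item $C$ is a chainable continuum that does not separate the plane. Its proper subcontinua are arcs or points, and they are nowhere dense in $C$.
\item Each arc component meets each of the lines $s=0$ and $s=1$ in a countable set.
Apart from the one containing the end point $(-1,0)$, each arc component is a one-to-one image of $\R$ both halves of which are dense in $C$.
\item If a continuum is mapped continuously onto $C$, then each subcontinuum of $C$ is the image of a subcontinuum.
(Every chainable continuum has this property, by a theorem of Read \cite{Re}.)
\end{enumerate}

By (K2) we can choose points $c_0=(0,z_0)$ and $c_1=(1,z_1)$ in two different arc components, neither containing the end point,
so that $z_0$ and $z_1$ are two-sided limit points of $M$.
There is an increasing homeomorphism $g$ of $\R$ such that
\begin{equation}\label{e:interlace}
g(z_1)=z_0\quad\text{and}\quad g(M)\cap M=\{z_0\}.
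\end{equation}
To find it, cover $M\setminus\{z_1\}$ by two sequences of disjoint compact intervals converging monotonically to $z_1$ from either side.
Then send these intervals, in order, into gaps of $M$ converging to $z_0$.

Let $g_s=(1-\chi(s))\,\mathrm{id}+\chi(s)g$, where $\chi\colon\R\to[0,1]$ is continuous, vanishes for $s\le\frac13$, and equals $1$ for $s\ge\frac23$.
Let $\kappa\colon\R\to\R^2\setminus\{0\}$ be a smooth regular curve whose only double point is $\kappa(0)=\kappa(1)$.
We require that near this point the two branches are perpendicular straight segments, and that the loop $\kappa|_{[0,1]}$ has winding number $1$ about the origin.
Define
\begin{equation}\label{e:K}
e(s,z)=\bigl(\kappa(s),g_s(z)\bigr)\in\R^3,\qquad K=e(C).
\end{equation}
Thus $C$ is drawn on a vertical sheet that passes through itself, and the two families of strands cross at interlacing heights.

By \eqref{e:interlace} the only points of $C$ identified by $e$ are $c_0$ and $c_1$.
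Let $L$ be a proper subcontinuum of $K$.
If $e(c_0)\notin L$, then $L$ is an arc or a point.
Otherwise each component of $C\cap e^{-1}(L)$ contains $c_0$ or $c_1$, and by (K1) none contains both.
In that case $L$ is a union of two possibly degenerate arcs with one common point.
Hence
\begin{equation}\label{e:trees}
\text{every proper subcontinuum of $K$ is a tree, and $K$ is not arcwise connected.}
\end{equation}

\begin{theorem}\label{t:example}
The continuum $K$ defined by \eqref{e:K} is not a funnel section in $\R^3$.
\end{theorem}
\begin{proof}
Let $U=(\R^2\setminus\{0\})\times\R$ and let $\pi\colon\wt U\to U$ be the universal covering.
In logarithmic cylindrical coordinates $\wt U=\R^3$, and the deck group is generated by the translation $T$ that adds $2\pi$ to the angle.
Lift $e$ to $\tilde e$ and put $C_j=T^j\tilde e(C)$ for $j\in\Z$.
Each $C_j$ is a homeomorphic copy of $C$, and $\pi^{-1}(K)=\bigcup_jC_j$.
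Consecutive copies have exactly one common point, which we call a junction, and other pairs of copies are disjoint.
Let $o=\tilde e(c_1)=T\tilde e(c_0)$ be the junction of $C_0$ and $C_1$.

Suppose that $K$ is a funnel section and apply Lemma~\ref{l:last}.
Since $B$ is simply connected, each $\vp_m$ has a lift $\tilde\vp_m\colon B\to\wt U$.
As $\vp_m$ is injective,
\begin{equation}\label{e:disjoint}
\tilde\vp_m(B)\cap T\tilde\vp_m(B)=\emptyset.
\end{equation}
We will find two linked loops, one in each of these two balls.

\smallskip
We first pass to a limit.
By \eqref{e:trees} each $\Phi(x)$, $x\in A$, is a tree, so it lifts homeomorphically to $\wt U$.
Such a lift has a relatively compact open neighbourhood on which $\pi$ is injective.
By Lemma~\ref{l:last}(ii), for large $m$ the image under $\tilde\vp_m$ of a small ball about $x$ lies in a single translate of this neighbourhood.
Finitely many such balls cover the connected set $A$.
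So the lifts $\tilde\vp_m$ can be chosen in such a way that all the sets $\tilde\vp_m(A)$ lie in one compact set.

Passing to a subsequence we assume that the graphs of $\tilde\vp_m|_A$ converge in the Hausdorff metric to a continuum $G$.
It projects onto $A$, and $\pi(y)\in\Phi(x)$ for $(x,y)\in G$.
For such a pair let $\wt\Phi(x)$ be the lift of $\Phi(x)$ containing $y$.
There are $x_m\to x$ with $\tilde\vp_m(x_m)\to y$, so the translate in the preceding argument is eventually the one containing $y$.
Consequently,
\begin{equation}\label{e:usc}
\text{if $O\supset\wt\Phi(x)$ is open, then $\tilde\vp_m$ maps a fixed ball about $x$ into $O$ for all large $m$.}
\end{equation}
In particular, $\wt\Phi(x)$ does not depend on the choice of $y$.

Let $Y\subset\pi^{-1}(K)$ be the second projection of $G$.
The continuum $\pi(Y)$ meets every $\Phi(x)$.
If it were a proper subcontinuum, then it would be a tree, and $K=\bigcup\Phi(x)$ would be arcwise connected.
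So $\pi(Y)=K$.
There is a retraction $r_j$ of $\pi^{-1}(K)$ onto $C_j$ that collapses the copies on either side of $C_j$ to the respective junction.
If $Y$ meets $C_j$, then $Y\cap C_j=r_j(Y)$ is a continuum.
Only finitely many of the sets $T^{-j}(Y\cap C_j)$ are non-empty, and they cover $C_0$ except possibly for its two junctions.
By (K1) one of them is the whole of $C_0$.
After composing all the lifts $\tilde\vp_m$ with a fixed power of $T$ we thus have $C_0\subset Y$.
Applying (K3) to the mapping $(x,y)\mapsto r_0(y)$ of $G$ onto $C_0$ we obtain the following:
\begin{equation}\label{e:cover}
\text{every arc in $C_0$ containing no junction is the second projection of a subcontinuum of $G$.}
\end{equation}

\smallskip
Next we choose long parallel strands.
Call a subset of $\pi^{-1}(K)$ \emph{long} if its image under $\pi$ is $\ve$-dense in $K$.
No $\wt\Phi(x)$ is long.
By (K2) there is an arc $\al\colon[-2,2]\to C_0$ with $\al(0)=o$ such that each of the four subarcs $\al([j,j+1])$ projects onto an $\frac\ve2$-dense subset of $K$.
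This arc contains no other junction, since $c_0$ and $c_1$ lie in different arc components.

The arc $\al$ corresponds to finitely many segments and semicircles of $C$.
Follow the parallel segments and semicircles through points $(1,z)$ with $z\in M$ decreasing to $z_1$.
We get arcs $\al_i\colon[-2,2]\to C_0$ converging uniformly to $\al$, which pass above $o$ at heights $u_i\in g(M)$ strictly decreasing to $z_0$.
By (K2) they can be chosen in arc components of $C_0$ containing no junction.
We may also assume that all the subarcs $\al_i([j,j+1])$ are long.

Apply \eqref{e:cover} to $\al_i([-1,1])$ and let $A_i\subset A$ be the first projection of the resulting subcontinuum.
There are $x_i^\pm\in A_i$ with $(x_i^\pm,\al_i(\pm1))\in G$.
For $x\in A_i$ the tree $\wt\Phi(x)$ meets $\al_i([-1,1])$.
It can leave $\al_i$ only by running through $\al_i([1,2])$ or $\al_i([-2,-1])$, and these are long.
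Hence
\begin{equation}\label{e:strand}
\wt\Phi(x)\subset\al_i([-2,2])\quad\text{for every $x\in A_i$.}
\end{equation}
Passing to a subsequence we have $x_i^\pm\to x^\pm$, and so $(x^\pm,\al(\pm1))\in G$.
For the same reason as before,
\begin{equation}\label{e:ends}
\wt\Phi(x^-)\subset\al\bigl((-2,0)\bigr)\quad\text{and}\quad\wt\Phi(x^+)\subset\al\bigl((0,2)\bigr).
\end{equation}

Carry out the same construction at the same point $o$ in the copy $C_1$, with $T\tilde\vp_m$ and $T\wt\Phi$ in place of $\tilde\vp_m$ and $\wt\Phi$.
It gives an arc $\beta\subset C_1$ through $o$, arcs $\beta_l\to\beta$ passing above $o$ at heights $v_l\in M$ strictly decreasing to $z_0$,
and the analogues of \eqref{e:strand} and \eqref{e:ends}.
By \eqref{e:interlace} no $u_i$ equals any $v_l$.

\smallskip
We now describe the position of the strands near $o$.
Identify a neighbourhood of $o$ with its image in $U$.
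Let $Q$ be a small closed cube centred at $o$ whose edges are vertical or parallel to the two branches of $\kappa$.
Then $C_0\cap Q$ and $C_1\cap Q$ consist of horizontal segments lying in two perpendicular vertical squares $\Sigma_\al$ and $\Sigma_\beta$ that bisect $Q$.
Take $Q$ so small that it meets each of $\al$ and $\beta$ in a single segment,
and misses the two compact sets in \eqref{e:ends} as well as their analogues for $\beta$.

The closure of $(\al\cup\beta)\setminus Q$ consists of four disjoint arcs.
Each of them lies in a smooth surface, namely in a lift of the sheet $\kappa(\R)\times\R$.
So each has arbitrarily small simply connected open neighbourhoods: take a disc neighbourhood in the surface and thicken it.
Choose such neighbourhoods $O_\al^\pm$, $O_\beta^\pm$ with pairwise disjoint compact closures, so that
$\overline{O_\al^\pm}\cap\Sigma_\beta=\emptyset$ and $\overline{O_\beta^\pm}\cap\Sigma_\al=\emptyset$.
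By \eqref{e:ends} there are compact neighbourhoods $E^\pm$ of $\wt\Phi(x^\pm)$ contained in $O_\al^\pm\setminus Q$.
By \eqref{e:usc} there are balls $D^\pm\subset B$ about $x^\pm$ such that $\tilde\vp_m(D^\pm)\subset E^\pm$ for all large $m$.

For all large $i$ we have $x_i^\pm\in D^\pm$, and the arc $\al_i$ consists of a tail in $O_\al^-$,
a segment $\sigma_i$ crossing $\Sigma_\al$ at height $u_i$, and a tail in $O_\al^+$.
Moreover, for large $i$ and $i'$ the vertical segments joining the corresponding ends of $\sigma_i$ and $\sigma_{i'}$ lie in $O_\al^-$ and $O_\al^+$.
The same holds for $\beta$.
Since both sequences of heights decrease to $z_0$, we can fix such large indices with
\[u_i>v_l>u_{i'}>v_{l'}.\]
Let $R_\al\subset\Sigma_\al$ be the boundary of the rectangle with horizontal sides $\sigma_i$ and $\sigma_{i'}$, and define $R_\beta\subset\Sigma_\beta$ likewise.
The loop $R_\beta$ crosses the flat rectangle bounded by $R_\al$ exactly once, transversally, at height $v_l$.
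So the linking number of $R_\al$ and $R_\beta$ in $\wt U=\R^3$ is $\pm1$.
The compact sets
\[\al_i\cup\al_{i'}\cup\overline{O_\al^-}\cup\overline{O_\al^+}\quad\text{and}\quad\beta_l\cup\beta_{l'}\cup\overline{O_\beta^-}\cup\overline{O_\beta^+}\]
are disjoint. Let $W_\al$ and $W_\beta$ be disjoint open neighbourhoods of them.

\smallskip
We claim that for all large $m$ some loop in $\tilde\vp_m(B)$ is homotopic to $R_\al$ within $W_\al$.
An arc is an absolute retract.
Hence $\al_i$ has an open neighbourhood $V_i$ that can be deformed into $\al_i$ within $W_\al$,
by a homotopy so short that the points of $V_i\cap E^\pm$ stay in $O_\al^\pm\setminus Q$.
By \eqref{e:strand}, \eqref{e:usc} and compactness, $A_i$ has a connected open neighbourhood in $B$ that $\tilde\vp_m$ maps into $V_i$ for all large $m$.
Join $x_i^-$ to $x_i^+$ by a path in this neighbourhood, and do the same for $i'$.
Together with the segments $[x_i^+,x_{i'}^+]\subset D^+$ and $[x_i^-,x_{i'}^-]\subset D^-$ the two paths form a loop in $B$.

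Let $\Lambda_\al$ be the image of this loop under $\tilde\vp_m$.
For large $m$ it consists of four consecutive paths, lying in $V_i$, $E^+$, $V_{i'}$ and $E^-$.
Deform the first path into $\al_i$.
Its end points stay in $O_\al^-\setminus Q$ and $O_\al^+\setminus Q$, so they arrive in the two different tails of $\al_i$.
The resulting path is therefore homotopic in $\al_i$, with fixed end points, to a piece of one tail followed by $\sigma_i$ and a piece of the other tail.
Treat the third path in the same way.
Thus $\Lambda_\al$ is homotopic in $W_\al$ to a loop consisting of $\sigma_i$, a path in $O_\al^+$, the reversed $\sigma_{i'}$, and a path in $O_\al^-$.
Since the sets $O_\al^\pm$ are simply connected, the two connecting paths can be replaced by the vertical sides of $R_\al$.
This proves the claim.

In the same way, for all large $m$ some loop $\Lambda_\beta$ in $T\tilde\vp_m(B)$ is homotopic to $R_\beta$ within $W_\beta$.
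As $W_\al\cap W_\beta=\emptyset$, the loops $\Lambda_\al$ and $\Lambda_\beta$ have linking number $\pm1$.
But $\Lambda_\al$ contracts in $\tilde\vp_m(B)$, which misses $\Lambda_\beta$ by \eqref{e:disjoint}.
So their linking number is $0$, a contradiction.
\end{proof}

It remains to embed the same continuum without the interlacing.

\begin{theorem}\label{t:main}
There are homeomorphic one-dimensional continua $K,K'\subset\R^3$ such that $K'$ is a funnel section in $\R^3$ and $K$ is not.
Every homeomorphic copy of $K$ in a Banach space of dimension at least four is a funnel section.
\end{theorem}
\begin{proof}
Let $K$ be the continuum from Theorem~\ref{t:example}.
It is homeomorphic to $C$ with the points $c_0$ and $c_1$ identified, and so it is one-dimensional.
Since $C$ does not separate the plane, it is the intersection of a sequence of smooth discs, each lying in the interior of the preceding one.
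In particular $C$ is an $R_\delta$-set, and the last assertion follows from Theorems~\ref{t:banach} and~\ref{t:high}.

Embed the plane smoothly into the unit sphere of $\R^3$ so that $c_0$ and $c_1$ go to the poles $(0,0,\pm1)$.
Thickening the discs and using (F2) we see that this copy of $C$ is a funnel section.
Now apply the equation
\[x_1'=x_2'=0,\qquad x_3'=-2x_3\abs x^{-1/2},\]
whose right-hand side is taken to be $0$ at the origin and is cut off for $\abs x\ge2$.
Both poles reach the origin exactly at time $1$.
All other points of the sphere stay off the $x_3$-axis, where the flow is smooth and injective.
So the image $K'$ of $C$ at time $1$ is $C$ with $c_0$ and $c_1$ identified, and it is a funnel section by (F1).
\end{proof}

\end{document}
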